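\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\G{\Gamma}
\def\cX{\mathcal X}
\def\cU{\mathcal U}
\def\cO{\mathcal O}
\def\dd{\mathfrak d}
\def\mm{\mathfrak m}
\DeclareMathOperator{\Fan}{Fan}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

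\title{Realisability of reduction types of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which reduction types come from curves over a given complete discrete valuation ring
with algebraically closed residue field. Up to the lengths of chains, Winters' existence theorem
holds in all characteristics: every reduction family whose multiplicities have no common factor
occurs over every such ring. For individual types the answer depends on the ring, and not only on
its residue field. For every prime $p$ and every $e\ge1$, we construct a type that occurs in residue
characteristic $p$ exactly when $v(p)=e$, and another that occurs exactly when $v(p)\ge e$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Special fibres of curves satisfy a short list of numerical conditions. This paper is about the converse:
which configurations that satisfy them are special fibres over a given ring? Throughout,

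\begin{itemize}
\item
$O$ is a complete discrete valuation ring with uniformiser $\pi$, fraction field $K$ and algebraically
closed residue field $k$ of characteristic $p\ge 0$;
\item
when $p>0$, we write $e=v_K(p)\in\N\cup\{\infty\}$, so $e=\infty$ means that $O\cong k[[\pi]]$;
\item
a \textbf{reduction type} is a connected normal crossings configuration of components with given
multiplicities and genera, in which each multiplicity divides the sum of the neighbouring ones, and
every $\P^1$ of self-intersection $-1$ meets the rest in at least three points \cite[\S3]{Do}.
\end{itemize}

\noindent
A type \textbf{occurs over $O$} if it is the special fibre of the minimal regular normal crossings model of a
smooth, projective, geometrically integral curve over $K$. Dokchitser \cite[\S3.3]{Do} asks whether a given
type occurs over a given $O$. We show that, in almost all cases, it does once its chains are made long enough.
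Without that freedom, the answer depends on the arithmetic of $K$, and the list of types that occur
determines $e$.

\subsection{Historical background}

For elliptic curves, the types of Kodaira and N\'eron are the same over every $O$. Namikawa and Ueno \cite{NU}
treated genus 2 over $\mathbb C$; see \cite{ACDL} for recent tables. Artin and Winters \cite{AW} proved that the types of
each genus $g\ge2$ fall into finitely many families, and Dokchitser \cite{Do} classified these combinatorially.

Call the gcd of the multiplicities the \textbf{weight} of a type. Winters \cite{Wi} proved that types of weight 1
occur in residue characteristic 0, and his method works in equal characteristic $p$ when $p$ divides no
multiplicity. Reduced fibres can be realised over any $O$ by deformation theory, see Conrad
\cite[App.~B]{Ba}. Liu, Lorenzini and Raynaud \cite{LLR} settled genus 1. They also showed \cite[7.4]{LLR} that
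a \textbf{totally unipotent} type, that is, a tree of $\P^1$s, can occur only if its weight is 1 or a power of $p$.
In genus $>1$ and mixed or positive characteristic, the problem is recorded as open in \cite{Do} and
in \cite[Remark 1.6]{Ma}.

\subsection{Outline}

Recall from \cite{Do} that a \textbf{family} consists of the types that differ only in the depths of their inner
chains (see \S\ref{ssnot}).

\begin{theoremABC}[Families, \S\ref{sfam}]\label{thmA}
Let $R$ be a reduction type of genus $\ge2$.
\begin{enumerate}
\item
Suppose $R$ has weight $1$ or has a component of positive genus. If the depth of every inner chain is at least
$8$ times its weight, then $R$ occurs over every $O$.
\item
Suppose the dual graph of $R$ has a cycle. Then, for every $O$, all types in the family of $R$ with sufficiently
deep inner chains occur over $O$.
\end{enumerate}
\end{theoremABC}

Together with \cite[7.4]{LLR}, this decides which families occur over $O$, except for totally unipotent families
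of weight $p,p^2,\ldots$. For instance, the weight divides $g-1$, so all 104 families in genus 2 occur over every $O$.

Our main result concerns individual types. For an extension $M/K$ of degree $p$, write the exponent of its
different as $p-1+j(M)$.

\begin{theoremABC}[Types detect extensions, \S\S\ref{stypes}--\ref{ssuff}]\label{thmB}
For every prime $p$ and every finite set $J$ of positive integers, there is an explicit reduction type $R_J$
of weight $1$ such that, for all $O$ of residue characteristic~$p$,
$$
R_J\text{ occurs over }O\quad\Longleftrightarrow\quad
K\text{ has an extension $M$ of degree $p$ with }j(M)\in J.
$$
\end{theoremABC}

The possible values of $j(M)$ are $pe$ and the positive integers below $pe$ that are prime to $p$
(\S\ref{sext}). So the value $pe_0$ is taken if and only if $e=e_0$, and the value $pe_0-1$ if and only
if $e\ge e_0$. Forming $J$ from such values, we get

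\begin{theoremABC}[Dependence on the base]\label{thmC}
Fix a prime $p$, and let $\mathcal E\subset\N\cup\{\infty\}$ be a finite subset of $\N$ or the complement of one.
There is a reduction type of weight $1$ that occurs over a ring $O$ of residue characteristic $p$ if and only if
$e\in\mathcal E$. In particular:
\begin{enumerate}
\item
some type occurs over the Witt vectors $W(k)$, but over no ramified extension of $W(k)$, and not over $k[[\pi]]$;
\item
some type occurs over $k[[\pi]]$ but not over $W(k)$;
\item
two rings of residue characteristic $p$ with the same reduction types have the same $e$.
\end{enumerate}
\end{theoremABC}

Thus there is no criterion for realisability in terms of the type and the residue field alone.
No other set $\mathcal E$ is possible in Theorem \ref{thmC}, by the following consequence of standard approximation
theorems.

\begin{theoremABC}[Large ramification, \S\ref{slarge}]\label{thmD}
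Fix $k$ of characteristic $p>0$ and a type $R$ of weight $1$. There is an $e_0$ such that, whenever $O$ has residue
field $k$ and $e\ge e_0$, the type $R$ occurs over $O$ if and only if it occurs over $k[[\pi]]$.
\end{theoremABC}

The principle behind Theorems \ref{thmA} and \ref{thmB} is that a long chain of $\P^1$s of multiplicity $w$ carries an
extension of $K$ of degree $w$. For Theorem \ref{thmA}, we build the principal components separately and make these
extensions match. The type $R_J$ has a central part that carries an extension $M$ of degree $p$. One attached
piece bounds $j(M)$, and there is a further piece for each unwanted value $j$. If $j(M)=j$, this piece contains
a $\P^1$ on which a function with a simple pole is forced to be a $p$th power.

The gluing is a simple case of formal patching (cf.\ \cite{HS}), combined with Krasner's lemma.
Lemma \ref{etale} is a form of log smoothness (cf.\ \cite{MS}), and the end of Lemma \ref{smooth} is local constancy
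of the reduction type (cf.\ \cite{Sc}). The idea of following wild ramification by its slopes along the dual graph
comes from the work of Cohen--Temkin--Trushin \cite{CTT} and Waeterschoot \cite{Wa} on the different function.
Theorem \ref{thmD} is in the spirit of Deligne's close local fields \cite{De}.

We do not give a criterion for every individual type. We also do not know the smallest genus in which the list of
types depends on $e$, or whether that list determines $K$.

\subsection{Notation}\label{ssnot}

A component $E$ has multiplicity $m_E$, and $v_E$ is the order of vanishing along it. It is \textbf{principal} if it
has positive genus or meets the rest of the fibre in $\ge3$ points. The other components form chains, which are
\textbf{outer} if they have a free end and \textbf{inner} otherwise. The \textbf{weight} $w$ of a chain is the gcd of its
multiplicities, and an inner chain has \textbf{depth} $l$ if $w$ appears $l+1$ times among them; in both definitions
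the principal ends are included.

We use two facts from \cite[\S5]{Do}. First, for $d\not\equiv0\bmod m$ there is a unique outer chain of \textbf{type} $(m,d)$,
meaning that its multiplicities $m=d_0,d_1,\ldots,d_r$ satisfy $d_1\equiv d\bmod m$ and
$(d_{i-1}+d_{i+1})/d_i\in\Z_{\ge2}$, with $d_{r+1}=0$. They decrease strictly to $\gcd(m,d)$. When $m\mid d$ we take
this chain to be empty. Second, an inner chain of depth $l\ge0$ consists of two such sequences, joined by a run of
$l+1$ terms equal to $w$.

Finite extensions $L/K$ are totally ramified. We write $O_L$, $\mm_L$ and $v_L$ for the integers, maximal ideal and
normalised valuation, and $\dd(L/K)$ for the exponent of the different, which is $\infty$ when $L/K$ is inseparable.

\section{Gluing}\label{sglue}

\begin{definition}
A \textbf{patch} is a flat $\pi$-adic formal scheme of finite type over $O$, whose completed local rings at closed points
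are regular of dimension 2, and whose special fibre is a normal crossings divisor. It is \textbf{complete} if the special
fibre is proper.

A \textbf{mark} on a component $E$ is a closed subscheme $P\cong\Spf O_L$ through a point that lies on no other branch
of the special fibre, such that $E=\{t=0\}$ and $P=\{z=0\}$ for some regular parameters $t,z$.
We call $L$ the \textbf{field} of $P$ and write $v_P=v_L$.
\end{definition}

The field of a mark has degree $m_E$, and $t$ is a uniformiser of it. There is a mark through every smooth point of the
reduced special fibre. Any $O_L$-valued point centred there on which $t$ is a uniformiser is a mark.

Line bundles on a proper curve lift to its thickenings. So, by Grothendieck's existence theorem, a complete patch is
the completion of a regular projective $O$-scheme, and we identify the two. A patch over $O_L$ is also a patch
over $O$, with multiplicities multiplied by $[L:K]$.

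\begin{lemma}[Hypersurfaces]\label{hyper}
Let $Y$ be smooth of relative dimension $2$ over $O$, and let $f$ be a function whose divisor $Z$ has normal crossings
relative to $O$. Then $f=\pi$ defines a patch with special fibre $Z_k$.
\end{lemma}

\begin{proof}
The completed local rings are $O[[x,y]]/(ux^ay^b-\pi)$, with $u$ a unit and $a+b>0$.
\end{proof}

\begin{lemma}\label{etale}
Let $U/k$ be a smooth curve, $s\colon U\to\mathbb G_m$ an \'etale map, and $m\ge1$. There is a patch $\cU(m,s)$
with a function $t$ and a unit $u$ such that
$$
\{t=0\}=U,\qquad \pi=t^mu,\qquad u|_U=s.
$$
It is unique up to a unique isomorphism that preserves $t$, $u$ and $U$.
\end{lemma}

\begin{proof}
On such a patch, $t$ and $u-u_0$ are regular parameters at each closed point, for suitable $u_0\in O$. So the patch is \'etale
over the completion of $\Spec O[t,u^{\pm1}]/(t^mu-\pi)$. \'Etale maps to this formal scheme are equivalent to \'etale maps
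to its reduced subscheme $\mathbb G_m$.
\end{proof}

\begin{definition}
A \textbf{string of length $l$} from $E_0$ to $E_l$ is a sequence $E_0,E_1,\ldots,E_l$ of components of equal multiplicity, in which
each of $E_1,\ldots,E_{l-1}$ is a $\P^1$ that meets only its two neighbours. These $l-1$ components form its \textbf{interior}.
\end{definition}

\begin{lemma}[Plumbing]\label{plumb}
Let $P,P'$ be disjoint marks on components $E,E'$ of a complete patch, possibly disconnected. Suppose both their fields are
identified with a separable extension $L/K$, and let $l\ge4\dd(L/K)+4$. There is a complete patch in which $E$ is joined
to $E'$ by a string of length $l$, and which is unchanged away from $P$ and $P'$.
\end{lemma}

\begin{proof}
Put $\dd=\dd(L/K)$ and write $l=a+a'$ with $a,a'\ge2\dd+2$. Blow up the closed point of $P$ repeatedly, $a$ times. This gives a
string $E,E_1,\ldots,E_a$. The open subset $E_a\setminus E_{a-1}$ is $\Spf\Lambda$, where $\Lambda$ is $t$-adically complete and
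$\Lambda/t=k[x]$, with $x=z/t^a$. Let $G$ be the minimal polynomial of $t|_P$ over $K$. Then
$$
G(t)\in t^a\Lambda,\qquad G'(t)\in t^{\dd}\Lambda^\times.
$$
By Hensel's lemma, $G$ has a root in $t+t^{a-\dd}\Lambda$. This root generates $t\Lambda$, and it defines a map
$O_L\langle x\rangle\to\Lambda$. The map is an isomorphism modulo $\mm_L$, hence an isomorphism.

Do the same at $P'$ with $a'$ blow-ups, to get $O_L\langle x'\rangle$. Remove the closed points $x=0$ and $x'=0$, and glue
$\Spf O_L\langle x^{\pm1}\rangle$ to $\Spf O_L\langle x'^{\pm1}\rangle$ by $xx'=1$. The last components of the two strings
merge into a single $\P^1$.
\end{proof}

\begin{remark}\label{linear}
Suppose that near $P$ the patch is defined over $O_{K'}$, with $K\subset K'\subset L$. Then we take for $G$ the minimal polynomial
over $K'$, and the isomorphism $O_L\langle x\rangle\cong\Lambda$ is $O_{K'}$-linear.
\end{remark}

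\begin{lemma}[Smoothing]\label{smooth}
Let $\cX$ be a complete patch whose special fibre has reduction type $R$. If $H^0(\cX,\cO_\cX)=O$, then $R$ occurs over $O$.
The condition is automatic when $R$ has weight~$1$.
\end{lemma}

\begin{proof}
In general, $H^0(\cX,\cO_\cX)=O_{K'}$, where $K'$ is the algebraic closure of $K$ in $K(\cX)$. The degree $[K':K]$ divides
every multiplicity, which gives the last claim.

Suppose $K'=K$. If $\operatorname{char}K=0$, we are done. Otherwise $K^{1/p}=K(\pi^{1/p})$ and $\pi\notin K(\cX)^p$, so $\cX_K$ is
geometrically integral. Embed $\cX$ in a projective space so that $H^1(\cX_K,\cO(1))=0$. For a geometrically reduced
local complete intersection curve with this property, the Hilbert scheme is smooth at $[\cX_K]$, and smooth curves are dense
in a neighbourhood (see \cite[Prop.~29.9]{Ha}). As $K$ is complete, there are $K$-points arbitrarily close to $[\cX_K]$ that
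give smooth geometrically integral curves. The flat closure $\cX'$ of a close enough one agrees with $\cX$ modulo $\pi^2$.
So it has the same special fibre and the same cotangent spaces at closed points, and is a regular model of type $R$.
\end{proof}

\section{Realising families}\label{sfam}

We first construct one component with outer chains, and with prescribed fields at their ends.

\begin{proposition}\label{star}
Let $\G/k$ be a smooth projective curve, $m\ge1$, and $s\in k(\G)$ a function with $ds\ne0$. Let $\Sigma\subset\G$ be a finite set that
contains the zeros and poles of $s$ and of $ds$. For each $x\in\Sigma$, choose any extension $L_x/K$ of degree $\gcd(m,\ord_xs)$.

Then the patch $\cU(m,s)$ on $\G\setminus\Sigma$ extends to a complete patch whose special fibre is $\G$, with multiplicity $m$, together with an
outer chain of type $(m,\ord_xs)$ at each $x\in\Sigma$. The last component of this chain (or $\G$ at $x$, if the chain is empty) has a
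mark with field $L_x$.
\end{proposition}

\begin{proof}
Fix $x$, and put $d=\ord_xs$, $w=\gcd(m,d)$ and $L=L_x$. Take an affine neighbourhood $V$ of $x$ with $V\cap\Sigma=\{x\}$, and an
\'etale coordinate $y$ on $V$ that vanishes only at $x$. Lift $V$ to a formal scheme $\tilde V$, \'etale over the affine $y$-line over $O$.
Write $s=cy^d\bar\eta$ with $c\in k^\times$ and $\bar\eta(x)=1$, and lift $\bar\eta$ to a unit $\eta$ on $\tilde V$ that equals 1 on $y=0$.
Choose a uniformiser $\varpi_L$ with $\pi/\varpi_L^w\equiv c\bmod\mm_L$, and write $\pi=\varpi_L^wg(\varpi_L)$ with $g\in O[T]$.

In the lattice with coordinates $(\ord t,\ord y)$, take the minimal regular subdivision $\rho_0,\ldots,\rho_{r+1}$ of the cone spanned by
$\rho_0=(1,0)$ and $\rho_{r+1}=(-d/w,m/w)$. The characters $y$ and $\varpi=t^{m/w}y^{d/w}$ are regular on the associated toric
surface over $O$. Let $Y$ be its pullback to $\tilde V$. We have $\rho_1=(*,1)$ and $\rho_{i-1}+\rho_{i+1}\in\Z_{\ge2}\,\rho_i$.
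Therefore $\dv(\varpi^w)$ is $m\tilde V$ with an outer chain of type $(m,d)$.

By Lemma \ref{hyper}, on the open subset of $Y$ where $g(\varpi)$ is invertible, the equation
$$
\pi=\varpi^wg(\varpi)\,\eta
$$
defines a patch with this special fibre. The toric divisor of $\rho_{r+1}$ has coordinate $\varpi$ and lies over $y=0$. It cuts out a mark
with ring $O[[T]]/(T^wg(T)-\pi)=O_L$. Over $V\setminus\{x\}$ we have $\pi=t^mu$ with $u|_V=s$, so the patch glues to $\cU(m,s)$ by
Lemma \ref{etale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: Fields.}
Let $c_0$ be the lcm of the principal multiplicities. For $c\mid c_0$ we choose separable extensions $K_c/K$ of degree $c$, with
$K_c\subset K_{c'}$ when $c\mid c'$.

In case (1), let $K_{p^{i+1}}$ be generated over $K_{p^i}$ by a root of $T^p+\pi_iT+\pi_i$, where $\pi_i$ is a uniformiser of $K_{p^i}$.
For $c'$ prime to $p$, put $K_{p^ic'}=K_{p^i}(\pi^{1/c'})$, with compatible roots. (If $p=0$, only the second step is needed.)
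Then $\dd(K_{p^i}/K)=p+\ldots+p^i\le2p^i-2$, and so $\dd(K_c/K)\le2c-2$ for all $c$.

In case (2), take the subfields of a cyclic extension of degree $c_0$, with Galois group $\langle\sigma\rangle$. One exists by Kummer
theory for the part prime to $p$, and by cyclotomic or Artin--Schreier--Witt theory for the $p$-part.

\smallskip\noindent\emph{Step 2: Principal components.}
Consider a principal component of multiplicity $m$ and genus $g$, whose chains start with multiplicities $d_i$. Put $c=\gcd(m,d_1,d_2,\ldots)$
if $g=0$, and $c=1$ if $g>0$. Let $m'=m/c$. Take a curve $\G$ of genus $g$, ordinary if $p>0$, with distinct points $x_i$.
As $\operatorname{Pic}^0\G$ is divisible, there is a function $s$ with
$$
\dv s\equiv\textstyle\sum_i(d_i/c)\,x_i\pmod{m'}.
$$
We may assume that $s$ is not an $\ell$th power for any prime $\ell\mid m'$. When $g=0$, this follows from the choice of $c$.
When $g>0$, there is a function $s_0$ with divisor $m'Z$, where the class of $Z$ has exact order $m'$. For each $\ell$, the function
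$ss_0^a$ is an $\ell$th power for at most one class of $a$ modulo $\ell$, so some $a$ works for all $\ell$.
If $p\mid m'$, then $ds\ne0$. Otherwise we arrange this by multiplying $s$ by an $m'$th power.

Apply Proposition \ref{star} to $\G,m',s$ over the field $K_c$, taking the $L_x$ among the fields of Step 1. View the result as a patch
over $O$. At the end of a chain of weight $w$, it has a mark with field $K_w$.

\smallskip\noindent\emph{Step 3: Inner chains.}
For each inner chain of weight $w$ and depth $l$, join the two corresponding marks by Lemma \ref{plumb} and Remark \ref{linear}.
This needs $l\ge4\dd(K_w/K)+4$, which in case (1) follows from $l\ge8w$. We identify the two copies of $K_w$ by the identity, except that
in case (2) we use $\sigma$ for one chain that lies on a cycle. The result is a complete patch $\cX$ of the required type.

\smallskip\noindent\emph{Step 4: Constants.}
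By Lemma \ref{smooth}, it remains to show that every $\alpha\in H^0(\cX,\cO_\cX)$ lies in $O$, and this is automatic in weight 1.

With notation as in Step 2, $K_c$ is algebraically closed in the completion of $K(\cX)$ along $\G$. Indeed, if that field contains an
extension of $K_c$ of degree $a$, then $a\mid m'$ and $s$ is an $a$th power. The piece built around $\G$ is connected and regular, so $\alpha$ restricts
on all of it to a constant $\alpha_\G\in K_c$. If some $\G$ has positive genus, then $c=1$ there, and $\alpha\in O$.
In case (2), the untwisted chains connect all the pieces, so the $\alpha_\G$ are all equal in $K_{c_0}$. The twisted chain shows that
their common value is fixed by $\sigma$.
\end{proof}

\section{Extensions of degree $p$}\label{sext}

From now on, $p>0$. Let $F=\sum_{i=0}^pa_iT^i\in O[T]$ be a monic Eisenstein polynomial, and $M=K[T]/F$. At a root of $F$, the
non-zero terms of $F'$ have distinct valuations. Therefore
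\begin{equation}\label{ore}
j(M)=\dd(M/K)-(p-1)=\min_{1\le i\le p}\bigl(p\,v_K(ia_i)+i-p\bigr).
\end{equation}
This gives Ore's list \cite{Or} of the possible values: $pe$, and the $j$ with $0<j<pe$ and $p\nmid j$.

\begin{lemma}\label{expand}
Let $L/K$ be finite, and let $\varpi\in L^\times$ satisfy $F(\varpi)/\varpi^p\in\mm_L$. Then
$$
F\bigl(\varpi(1+X)\bigr)=F(\varpi)+\varpi^p\,(X^p+\lambda_{p-1}X^{p-1}+\ldots+\lambda_1X).
$$
If $j(M)=\infty$, all $\lambda_i$ are zero. Otherwise, they lie in $\varpi^{j(M)}O_L$, and $\lambda_1/\varpi^{j(M)}$ reduces to an element
$\kappa\in k^\times$ that depends only on $F$. Any other $\varpi'\in L^\times$ with $F(\varpi')/\varpi'^p\in\mm_L$ lies in $\varpi(1+\mm_L)$.
\end{lemma}

\begin{proof}
The hypothesis says that $-a_0/\varpi^p\equiv1\bmod\mm_L$, and this gives the last claim. We have
$\lambda_r=\sum_i\binom ira_i\varpi^{i-p}$, and $\binom ir$ is a multiple of $i$ in $O$ for $1\le r<p$. By \eqref{ore}, every term lies in
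$\varpi^{j(M)}O_L$, and exactly one term of $\lambda_1$ has the minimal valuation. Write its coefficient $ia_i$ as $u\cdot(-a_0)^v$ with
$u\in O^\times$. Then $\kappa$ is the reduction of $u$.
\end{proof}

\section{The types $R_J$}\label{stypes}

All components in this section are $\P^1$s.

\begin{definition}
For $c,d\ge1$, let $\Fan(c,d)$ be the row of components with multiplicities
$$
c,\quad cd,\quad c(d-1),\ c(d-2),\ \ldots,\ c.
$$
The first is its \textbf{foot}, the second its \textbf{head}, and the others form its \textbf{tail}, which is empty if $d=1$.
\end{definition}

\begin{notation}
Fix $p$, a finite set $J$, and a positive integer $b$ larger than all elements of $J$. Put
$$
n=2p(p-1),\qquad q=pn,\qquad N=4p^3qb.
$$
A string of length $2N$ is called \textbf{long}. We use the following triples $(d,h,r)$, which we call \textbf{tests}:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|}
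\hline
& d & h & r\\
\hline
\text{one \textbf{bounding test}} & 1 & b+\lfloor\frac b{p-1}\rfloor+1 & 1\\
\text{a \textbf{$j$-test} for each }j\in\{1,\ldots,b\}\setminus J & q & p(2p^2j-1) & 2p(h+p)+1\\
\hline
\end{array}
$$
Every test has $h\ge2$ and $h+p<N/q$. Moreover,
\begin{align}
&p\nmid h\quad\text{and}\quad\lfloor(p-1)h/p\rfloor=b&&\text{for the bounding test,}\label{numb}\\
&h=p\ell\quad\text{and}\quad qj=(p-1)(\ell+1),\quad\text{with }\ell=2p^2j-1\ge n+2&&\text{for the $j$-test.}\label{numj}
\end{align}
\end{notation}

\begin{definition}[Type $R_J$]
Start with $\Fan(p,p)$, with foot $A$ and head $B$. For each test $(d,h,r)$, add
\begin{itemize}
\item
a copy of $\Fan(p,d)$ with foot $D$ and head $\G$, and a copy of $\Fan(1,pd)$ with head $\Delta$;
\item
a string $\Delta=Q_0,Q_1,\ldots,Q_h=\G$ of length $h$;
\item
a long string from $D$ to $A$, called the \textbf{link};
\item
$r$ long strings that start at $\G$.
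\end{itemize}
For the bounding test, the long string from $\G$ ends at $A$. For a $j$-test, the $i$th long string from $\G$ ends at the head $C_i$ of a new
copy of $\Fan(p^2,n)$, called a \textbf{socket}, whose foot $A_i$ meets $B$. The initial fan and all the sockets form the \textbf{hub}.
\end{definition}

\begin{center}
\begin{tikzpicture}[every node/.style={scale=0.85}]
\node (f) at (0,1.4) {$(1)$};
\node (De) at (0,0) {$\Delta\,(pq)$};
\node (G) at (3,0) {$\G\,(pq)$};
\node (D) at (3,1.4) {$D\,(p)$};
\node (C) at (7,0) {$C_i\,(pq)$};
\node (Ai) at (9,0) {$A_i\,(p^2)$};
\node (B) at (11,0) {$B\,(p^2)$};
\node (A) at (11,1.4) {$A\,(p)$};
\node (t1) at (0,-1.1) {tail};
\node (t2) at (3,-1.1) {tail};
\node (t3) at (7,-1.1) {tail};
\node (t4) at (11,-1.1) {tail};
\draw (f)--(De)--(t1) (D)--(G)--(t2) (t3)--(C)--(Ai)--(B)--(A) (B)--(t4);
\draw[dashed] (De)--node[above]{$h$}(G);
\draw[dashed] (G)--node[above]{$2N$} node[below]{$i=1,\ldots,r$}(C);
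\draw[dashed] (D)--node[above]{link, $2N$}(A);
\end{tikzpicture}\\
{\small\textsc{Figure 1.} Dual graph of a $j$-test and the hub. Multiplicities are in brackets, and strings are dashed.}
\end{center}

Every multiplicity divides the sum of the neighbouring ones. Components with at most two neighbours have self-intersection $\le-2$;
note that $B$ is not one of them, because $b\notin J$. So $R_J$ is a reduction type, and it has weight 1.

\begin{example}
Take $p=2$, $J=\{2\}$ and $b=3$. The tests are $(1,7,1)$, $(8,14,65)$ and $(8,46,193)$, and $R_J$ has genus 4160.
In residue characteristic 2, it occurs exactly when 2 is a uniformiser of $O$.
\end{example}

\section{Functions near rational configurations}\label{sfun}

Let $\cX/O$ be a regular model of type $R_J$. Call a connected set $S$ of components \textbf{rational} if it has the same intersection
matrix as a proper subset of the components in some regular model of $\P^1$. Connected subsets of a rational set are rational.

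\begin{lemma}\label{ratl}
The following sets are rational.
\begin{enumerate}
\item The set $S_0$ that consists of the hub and the interiors of all long strings.
\item For each test, the set $S_1$ that consists of its $\Fan(p,d)$ and the interiors of its $r+2$ strings.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each string a new free end outside the set, and divide all multiplicities by $p$. This does not change the intersection matrix, and the result
is obtained from a smooth $\P^1$ by blowing up. Indeed, blowing up general points creates strings and $\Fan(c,1)$, and blowing up
the point where the foot meets the head turns $\Fan(c,d)$ into $\Fan(c,d+1)$.
\end{proof}

\begin{lemma}[Artin, Lipman]\label{lipman}
Let $S$ be rational, and let $Z$ be a divisor with $Z\cdot E=0$ for all $E\in S$. Then some $f\in K(\cX)$ has $\dv f=Z$ in a Zariski neighbourhood
of $S$. In particular, if $c$ divides the multiplicities of $S$ and of its neighbours, then $\pi/f^c$ is a unit near $S$ for some $f$.
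\end{lemma}

\begin{proof}
For a divisor $Z'>0$ supported on $S$, the number $\chi(\cO_{Z'})$ is determined by the intersection matrix, by adjunction.
It is positive, since $H^1(\cO_{Z'})=0$ on a model of $\P^1$. A connected negative definite configuration with this property contracts to a
rational singularity \cite[Thm.~27.1]{Li}. On a resolution of the local ring of such a singularity, a line bundle of degree 0 on
every exceptional curve is trivial \cite[Thm.~12.1]{Li}.
\end{proof}

Now let $g\ne0$ be a rational function that is regular near a set of components $S$, and put $\phi(E)=v_E(g)/m_E$. Let $H$ be the
horizontal part of $\dv g$. For $E\in S$, the equation $\dv g\cdot E=0$ reads
\begin{equation}\label{super}
\sum_{E'\text{ meets }E}m_{E'}\bigl(\phi(E')-\phi(E)\bigr)=-H\cdot E\le0.
\end{equation}
A mark $P$ on $E$ has $v_P(g)\ge v_E(g)$, with equality if $H\cdot E=0$.

\begin{lemma}[Concavity]\label{concave}
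\hfill
\begin{enumerate}
\item
If the tail of a fan lies in $S$, then $\phi$ does not decrease from the head to the tail.
\end{enumerate}
Let $E_0,\ldots,E_{2N}$ be a long string with interior in $S$, read in either direction, and put $v_i=v_{E_i}(g)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item
If $i\le N$ and $v_i<N$, then $v_{i+1}\ge v_i$.
\item
$v_i\ge\min(v_0,N)$ for all $i\le N$.
\item
If $v_1\le v_0<N$, then $v_P(g)=v_0$ for every mark $P$ on $E_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{super} along the tail, starting from its free end.

(2) The $v_i$ are non-negative integers, and form a concave sequence by \eqref{super}. If $v_{i+1}<v_i$, then $v_{2N}\le v_i-(2N-i)<0$.

(3) At the first $i$ where this fails, we have $v_i<v_{i-1}$. Then $v_{i+1}<v_i$ by concavity, against (2).

(4) The sequence is non-increasing by concavity, so $v_0=\ldots=v_{N+1}$ by (2). Then $H\cdot E_N=0$.
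\end{proof}

\section{From a curve to an extension}\label{snec}

We prove the forward implication in Theorem \ref{thmB}. Let $\cX/O$ be a regular model of type $R_J$. On the middle component $E_N$ of each
long string, fix a mark, and call it the \textbf{middle mark}.

\subsection{The hub}

By Lemmas \ref{ratl} and \ref{lipman}, there is a function $\varpi$ such that $\pi/\varpi^p$ is a unit near $S_0$. Choose a mark $P_*$ on $A$,
and let $M$ be its field. Then $[M:K]=p$, and $\varpi(P_*)$ is a uniformiser of $M$. Let $F$ be its minimal polynomial. The function
$$
\nu=F(\varpi)/\varpi^p
$$
is regular near $S_0$ and vanishes on $P_*$. We will show that $j(M)\in J$.

\begin{lemma}\label{hub}
At every middle mark $P$, we have $v_P(\nu)\ge N/q$.
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$, and take $g=\nu$. Let $S$ consist of the hub and the components $E_0,\ldots,E_N$ of every long string, read from
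the hub. The multiplicities in $S$ lie between $p$ and $pq$, so it suffices to show that $\mu=\min_S\phi$ is at least $N/pq$.

Suppose not, and let $E\in S$ have $\phi(E)=\mu$. Then $v_E(\nu)<N$. No neighbour of $E$ has smaller $\phi$, by minimality and
Lemma \ref{concave}(2). By \eqref{super}, all neighbours have $\phi=\mu$, and $H\cdot E=0$. As $S$ is connected, we get $H\cdot A=0$.
But $\nu$ vanishes on $P_*$.
\end{proof}

If $L/K$ has degree $\ge p$ and uniformiser $t$, then $O_L/t^p=k[t]/t^p$. In this ring, every $p$th power is a constant, that is, an element of $k$.

\begin{lemma}\label{socket}
Let $P$ be the middle mark of a long string that ends at a socket, and $t$ any uniformiser of its field. Then $\varpi(P)/t^q$ is a constant modulo $t^p$.
\end{lemma}

\begin{proof}
Let $S$ consist of the socket and the interior of the string. By Lemma \ref{lipman} with $c=p^2$, we can write $\varpi=\rho^pu$ with $u$ a unit near $S$.
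The unit $u$ is constant on $S$. Lift this constant to $u_0\in O$, and put $g=u-u_0$.

We claim that $v_P(g)\ge n$, and may assume $g\ne0$. Since $g$ vanishes on $A_i$, we have $\phi(A_i)\ge1/p^2$. If $v_{C_i}(g)<n$, then $\phi(C_i)<1/p^2$.
In \eqref{super} for $C_i$, the term of $A_i$ is then positive, while those of the tail and the string are non-negative by Lemma \ref{concave}(1,2).
This is impossible, so $v_{C_i}(g)\ge n$, and the claim follows from Lemma \ref{concave}(3).

Finally, $v_P(\rho)=n\ge p$, and $\varpi(P)/t^q=(\rho(P)/t^n)^p\,u(P)$ is a product of two constants modulo $t^p$.
\end{proof}

\subsection{A test}

Fix a test $(d,h,r)$, and choose $\varpi'$ such that $\pi/\varpi'^p$ is a unit near $S_1$. Let $P_0$ be the middle mark of the link.
Both $\varpi(P_0)$ and $\varpi'(P_0)$ are uniformisers of its field. After multiplying $\varpi'$ by a polynomial in $\varpi'$ over $O$ with unit
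constant term, we may assume that they are equal. The function
$$
\nu'=F(\varpi')/\varpi'^p
$$
is regular near $S_1$, and $v_{P_0}(\nu')=v_{P_0}(\nu)>h$ by Lemma \ref{hub}.

\begin{lemma}\label{slope}
For $g=\nu'$, we have $v_{Q_i}(g)=i$ for $0\le i\le h$. Moreover, $H\cdot Q_{h-1}=0$ and $\phi(D)>\phi(\G)$.
\end{lemma}

\begin{proof}
Let $u$ be the restriction of $\pi/\varpi'^p$ to $\Delta$. The neighbours of $\Delta$ have multiplicities $1$, $pd-1$ and $pd$. So modulo $p$, the divisor of $u$ is
the difference of the points where the foot and the tail meet $\Delta$. Hence $u$ is a $p$th power times a coordinate with its zero and pole at those points.
At the third point $\Delta\cap Q_1$ it is a unit, so $du\ne0$ there. As $\nu'|_\Delta=1+cu$ with $c\in k^\times$, we get
$v_{Q_0}(g)=0$ and $v_{Q_1}(g)\le1$. By \eqref{super}, the increments $v_{Q_{i+1}}(g)-v_{Q_i}(g)$ are non-increasing, so they are all at most 1, and $v_\G(g)\le h$.

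Suppose $\phi(D)\le\phi(\G)$. Then $v_D(g)\le h$, and \eqref{super} for $D$ shows that $\phi$ does not increase from $D$ to the next component of the link.
Lemma \ref{concave}(4) gives $v_{P_0}(g)\le h$, a contradiction.

So in \eqref{super} for $\G$, the term of $D$ is positive. Those of the tail and of the long strings are non-negative by Lemma \ref{concave}(1,2).
Hence $v_{Q_{h-1}}(g)<v_\G(g)$. The last increment is therefore 1, and so are all the others. Now \eqref{super} gives $H\cdot Q_{h-1}=0$.
\end{proof}

Let $P$ be the middle mark of a long string from $\G$. Both $\varpi$ and $\varpi'$ are defined at $P$, with $v_P(\nu)>h+p$ by Lemma \ref{hub}
and $v_P(\nu')\ge h$ by Lemma \ref{concave}(3). By Lemma \ref{expand}, we have $\varpi'(P)=\varpi(P)(1+\gamma)$ with $v_P(\gamma)>0$, and
\begin{equation}\label{key}
(1+\gamma)^p\,\nu'(P)\equiv\gamma^p+\lambda_{p-1}\gamma^{p-1}+\ldots+\lambda_1\gamma\pmod{\mm^{h+p}}.
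\end{equation}
The sum of the terms that involve the $\lambda_i$ has valuation $d\,j(M)+v_P(\gamma)$.

\begin{proposition}[Bounding test]\label{bound}
$j(M)\le b$.
\end{proposition}

\begin{proof}
Here $\G$ has three neighbours, all of multiplicity $p$. The function $\nu'$ has order $h-1$ along $Q_{h-1}$ and at least $h+1$ along $D$. By \eqref{super},
it has order at most $h$ along the third neighbour. So $v_P(\nu')=h$ by Lemma \ref{concave}(4).
As $p\nmid h$, the term $\gamma^p$ cannot dominate in \eqref{key}. Thus $p\,v_P(\gamma)\ge j(M)+v_P(\gamma)$, and
$$
h\ge j(M)+v_P(\gamma)\ge\tfrac p{p-1}\,j(M).
$$
Now use \eqref{numb}.
\end{proof}

\begin{proposition}[$j$-test]\label{exclude}
If $R_J$ has a $j$-test, then $j(M)\ne j$.
\end{proposition}

\begin{proof}
\emph{Step 1: Coordinates along $\G$.}
Let $S$ consist of $\G$, $Q_{h-1}$ and the interiors of the $r$ long strings from $\G$. Let $Z$ be the reduced sum of the components of $S$ and of
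all their neighbours other than $D$. Since $\G\cdot\G=-(r+2)$, we have $Z\cdot E=0$ for all $E\in S$. By Lemma \ref{lipman}, there is a function $t$
with divisor $Z$ near $S$.

Near $S$, the divisor of $y=\varpi'/t^q$ is $D$ minus the first component of the tail. So $y$ restricts to a coordinate on $\G$, and is constant on the
other components of $S$. Let $y_0\in k^\times$ be its value on $Q_{h-1}$, and $y_i$ its value on the $i$th long string. These values are distinct.
The local ring at the generic point of $\G$, taken modulo $t^p$, is $k(y)[t]/t^p$. So we can write
$$
\nu'/t^h\equiv c_0(y)+c_1(y)\,t+\ldots+c_{p-1}(y)\,t^{p-1}\pmod{t^p},\qquad c_s\in k(y).
$$
By Lemma \ref{slope}, \emph{$c_0$ has a simple pole at $y_0$.}

\smallskip\noindent\emph{Step 2: Poles of the $c_s$.}
Let $x\in\G$ be a closed point. Put $z=1/y$ if $y(x)=\infty$, and otherwise $z=y-\tilde y$, where $\tilde y\in O$ lifts $y(x)$.
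If $y(x)\in\{\infty,y_0,\ldots,y_r\}$, then $z$ is a local equation for the other component through $x$, and we put $a=t/z$. At all other points put $a=t$.
In both cases, $a$ is a local equation for $\G$, and
$$
\nu'/a^h\in\cO_{\cX,x},\qquad \cO_{\cX,x}/a^p=k[z]_{(z)}[a]/a^p.
$$
It follows that $c_s$ is regular outside $\infty,y_0,\ldots,y_r$, and has poles of order at most $h+s$.

\smallskip\noindent\emph{Step 3: Values at the middle marks.}
Fix $1\le i\le r$. We show by induction on $s$ that $c_s$ is regular at $y_i$. Suppose that $c_0,\ldots,c_{s-1}$ are. Lift them to rational functions
$\tilde c_0,\ldots,\tilde c_{s-1}$ over $O$ whose denominators do not vanish at $y_i$, and put
$$
g_s=\nu'-t^h\bigl(\tilde c_0(y)+\ldots+\tilde c_{s-1}(y)\,t^{s-1}\bigr).
$$
This function is regular near the interior of the $i$th long string, and $v_\G(g_s)\ge h+s$. By Lemma \ref{concave}(3), it has order at least $h+s$ on the first half of
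the string. For $s<p$, this shows that $g_s/t^{h+s}$ is regular at the point $y_i$, and hence so is its restriction $c_s$ to $\G$.
For $s=p$, it shows that at the middle mark $P$, where $t$ is a uniformiser,
\begin{equation}\label{eval}
\nu'(P)/t^h\equiv\textstyle\sum_{s=0}^{p-1}c_s\bigl(y(P)\bigr)\,t^s\pmod{t^p}.
\end{equation}

\smallskip\noindent\emph{Step 4: The contradiction.}
Suppose $j(M)=j$. By \eqref{numj}, we have $h=p\ell$ and $v_P(\lambda_1)=(p-1)(\ell+1)$. If $v_P(\gamma)<\ell$, then $\gamma^p$ dominates in \eqref{key} and has
valuation less than $h$, which is impossible. So $\gamma/t^\ell$ is integral; let $\beta\in k$ be its reduction.

As $\ell\ge p$, Lemma \ref{socket} shows that $y(P)=(1+\gamma)\,\varpi(P)/t^q$ is a constant modulo $t^p$. This constant is $y_i$.
Comparing \eqref{key} with \eqref{eval}, we get
$$
c_0(y_i)+c_1(y_i)\,t+\ldots+c_{p-1}(y_i)\,t^{p-1}=\beta^p+\kappa\,y_i^{\,j}\beta\,t^{p-1}\qquad\text{in }k[t]/t^p.
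$$
Therefore the rational function
$$
c_{p-1}^{\,p}-\kappa^p\,y^{pj}\,c_0
$$
vanishes at $y_1,\ldots,y_r$. By Steps 2 and 3, its only poles are at $y_0$ and $\infty$, each of order at most $p(h+p)$. As $r>2p(h+p)$, it is zero.
So $c_0$ is a $p$th power in $k(y)$, contradicting Step 1.
\end{proof}

Propositions \ref{bound} and \ref{exclude} show that $j(M)\in J$.

\section{From an extension to a curve}\label{ssuff}

Now suppose that $M/K$ has degree $p$ and $j(M)\in J$. Let $\varpi_0$ be a uniformiser of $M$, with minimal polynomial $F(T)=T^p-\pi F_1(T)$.
We construct the tests and the hub as complete patches, and join them by long strings.

\begin{proposition}\label{testpatch}
For each test $(d,h,r)$, there is a complete patch whose special fibre is $\Fan(p,d)$ and $\Fan(1,pd)$, with their heads joined by a string of length $h$.
It has a mark with field $M$ on $D$. For all but finitely many $y_i\in k$, it has a mark on $\G$, at a different point for each $y_i$, whose field $L$
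contains $M$.

If $d=1$, then $L=M$. If $d=q$, then $L$ has a uniformiser $t$ such that
\begin{equation}\label{cusp}
v_L(\varpi_0/t^q-\tilde y_i)=n+1,
\end{equation}
where $\tilde y_i\in O$ lifts $y_i$.
\end{proposition}

\begin{proof}
\emph{Step 1: The ambient scheme.}
Take $\A^1\times\P^1$ over $O$, with coordinates $\varpi$ and $t$. Perform the toric blow-ups over $\varpi=t=0$ that add the rays
$(\ord\varpi,\ord t)=(d,1),\ldots,(1,1)$. Then $\dv\varpi$ is $\Fan(1,d)$, and $t$ and $y=\varpi/t^d$ are coordinates along the head $\G$, away from the tail. Put
$$
f=\varpi(1-\epsilon)-t^d,\qquad \epsilon=\begin{cases}0&\text{if }d=1,\\ t^{n+1}&\text{if }d=q.\end{cases}
$$
The polynomial $-f$ is monic of degree $d$ in $t$, and $f/\varpi$ is a unit along the tail. So the strict transform $W$ of $f=0$ meets $\dv\varpi$ only along
the section $y=1$ of $\G$, and does so transversally. Blow up the intersection of $W$ with the reduced divisor $\varpi=0$ repeatedly, $h$ times.
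We get a smooth scheme $Y/O$ in which $\G$ is joined by a string of length $h$ to a component $\Delta$.

\smallskip\noindent\emph{Step 2: The patch.}
Write $h=d\alpha+\alpha'$ with $0\le\alpha'<d$, and put
$$
\nu=\frac{\varpi^{\alpha+1}\,t^{\alpha'}}f=\frac{t^h\,y^{\alpha+1}}{y(1-\epsilon)-1}.
$$
Its order is $\alpha+1$ on the foot, $a\alpha+\alpha'$ on the component with ray $(a,1)$, and $i$ on $Q_i$. Its only pole is $W$. It vanishes on $t=\infty$
and on every component of $\dv\varpi$ except $\Delta$, where it restricts to a coordinate. Consider the hypersurface
$$
F(\varpi)=\varpi^p\nu,\qquad\text{that is,}\qquad \pi=\varpi^p\,(1-\nu)/F_1(\varpi),
$$
in the open subset of $Y\setminus W$ where $(1-\nu)F_1(\varpi)$ is invertible. By Lemma \ref{hyper}, it is a patch. Its special fibre is $\Fan(p,d)$ and the string,
with the points $\nu=1,\infty$ of $\Delta$ removed.

On $\Delta\setminus\{0,1,\infty\}$, this patch is $\cU(pd,s)$, where $s$ is a constant multiple of $1-\nu$. By Proposition \ref{star}, we can fill in the two missing
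points with outer chains of types $(pd,1)$ and $(pd,-1)$. These are the foot and the tail of $\Fan(1,pd)$. The divisor $t=\infty$ cuts out the mark $F(\varpi)=0$ on $D$,
which has field $M$.

\smallskip\noindent\emph{Step 3: Marks on $\G$.}
Put $a=\max(h/p,\,h-d\,j(M))$. Let $\tau=1$ if $d=1$, and $\tau=n+2$ if $d=q$. We claim that $a$ is an integer with $a\ge\tau$, that one of the numbers
$$
pa,\qquad a+d\,j(M)
$$
equals $h$, and that the other is at least $h+\tau$. For the bounding test, this follows from \eqref{numb} and $j(M)\le b$. For the $j$-test, use \eqref{numj}
and $j(M)\ne j$. If $j(M)>j$, then $a=\ell$ and $a+q\,j(M)\ge h+q$. If $j(M)<j$, then $a=h-q\,j(M)\ge\ell+q-p+1$.

Let $y_i\ne0,1$, and let $\Lambda$ be the completed local ring of $O_M[t,y']/(t^dy'-\varpi_0)$ at the point $t=0$, $y'=y_i$. It is regular, with parameters
$t$ and $y'-\tilde y_i$. For $c\in O^\times$, substitute
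$$
\varpi=\varpi_0(1+ct^a),\qquad y=y'(1+ct^a).
$$
Then $y\equiv y'\bmod t^\tau$. By Lemma \ref{expand} and the claim, $t^{-h}F(\varpi)/\varpi^p$ lies in $\Lambda$, and modulo $t^\tau$ it is either $c^p$ or
$c\kappa y'^{\,j(M)}$. Hence $t^{-h}\bigl(F(\varpi)/\varpi^p-\nu\bigr)$ is a unit times an element
$$
\Psi\equiv y'(1-\epsilon)-1-c'y'^{\,\mu}\pmod{t^\tau}.
$$
Here $\mu$ is $\alpha+1$ or $\alpha+1-j(M)$, and $c'\in k^\times$ can be given any value by the choice of $c$.

Choose it so that $y_i$ is a root of $y'-1-c'y'^{\,\mu}$. The derivative at this root is $1-\mu(y_i-1)/y_i$, which vanishes for at most one $y_i$; exclude that value.
Then $t$ and $\Psi$ are regular parameters of $\Lambda$. So $\Lambda/\Psi=O_L$, where $L/M$ has degree $d$ and uniformiser $t$. The pair $(\varpi,t)$ is an $O_L$-point of
our patch, centred at $y_i\in\G$, and it is a mark. When $d=q$, the equation $\Psi=0$ gives $v_L(y'-\tilde y_i)=n+1$, which is \eqref{cusp}.
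\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}]
On each test, choose $r$ marks as in Proposition \ref{testpatch}, so that the values $y_i$ for all the tests are distinct and non-zero.

To construct the hub, take the toric model of $\P^1_M$ with coordinate $\rho$ and special fibre $\Fan(1,p)$, in which the head $B$ has local equation $\rho$ and
coordinate $\varpi_0/\rho^p$. Let $L$ and $t$ come from a mark on a $j$-test. The $L$-point $\rho=t^n$ is centred at $y_i\in B$. By \eqref{cusp}, the parameters
$\rho$ and $z=\varpi_0/\rho^p-\tilde y_i$ have valuations $n$ and $n+1$ on it. Perform the blow-ups that add the rays
$$
(\ord\rho,\ord z)=(1,1),\quad(n,n+1),\quad(n-1,n),\ \ldots,\ (1,2).
$$
They create $\Fan(p,n)$, with foot meeting $B$. The point is now centred on the head, away from the nodes, and the local equation $z/\rho$ of the head has valuation 1 on it.
So it is a mark with field $L$. Viewed over $O$, the resulting patch is the hub, and sections of $\P^1_M$ give as many marks with field $M$ on $A$ as we need.

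It remains to bound the differents. We have $\dd(M/K)\le p-1+b$. By \eqref{cusp}, $\varpi_0=\tilde y_it^q+t^{q+n+1}g(t)$ for some $g\in O[T]$ with unit constant term.
Differentiating, and using $p\mid n$ and $v_L(p)\ge pq$, we find $\dd(L/M)=q+n$. So $\dd(L/K)\le q(p+b+1)$.
In all cases $2N\ge4\dd+4$, and Lemma \ref{plumb} joins the matching marks by long strings. The result is a complete patch of type $R_J$.
As $R_J$ has weight 1, it occurs over $O$ by Lemma \ref{smooth}.
\end{proof}

\section{Large ramification}\label{slarge}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\cX$ be a model of type $R$ over any $O$. A line bundle on $\cX_k$ is very ample and has no $H^1$ if its degree on every divisor $0<Z\le\cX_k$ is at
least $2p_a(Z)+1$ (see \cite[Thm.~1.1 and \S2]{CFHR}). This holds for the sum of $a$ marks on each component, for some $a$ that depends only on $R$.
So all models of type $R$ give points of one projective Hilbert scheme $\mathcal H/\Z$, with $H^1(\cO(1))=0$.

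If $O$ has mixed characteristic, then $O/p\cong k[[\pi]]/\pi^e$. As in Lemma \ref{smooth}, a flat curve over $O$ or $k[[\pi]]$ that agrees modulo $\pi^2$ with a regular
model of type $R$ is itself regular of type $R$, and then $R$ occurs. So it suffices to transfer points of $\mathcal H$ between the two rings, preserving them modulo $\pi^2$.

By Greenberg's theorem \cite[Thm.~1]{Gr}, for $e$ large every point of $\mathcal H(k[[\pi]]/\pi^e)$ is congruent modulo $\pi^2$ to a point of $\mathcal H(k[[\pi]])$.
This gives one direction.

Conversely, let $\xi\in\mathcal H(k[[\pi]])$ come from a smooth curve of type $R$. As $H^1(\cO(1))=0$, the scheme $\mathcal H$ is smooth over $\Z$ at the generic point of $\xi$.
In an affine chart that contains $\xi$, Elkik's Jacobian ideal, which cuts out the non-smooth locus, therefore pulls back to $(\pi^c)$ for some $c$.
By \cite[Lemme~1]{El}, over a complete discrete valuation ring, a solution modulo $\pi^e$ with $e>2c$ at which this ideal contains $\pi^c$ is congruent modulo $\pi^{e-c}$ to
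an exact solution. For $e\ge2c+2$, apply this over $O$ to $\xi\bmod\pi^e$.
\end{proof}

\begin{remark}
Greenberg's theorem also shows that an excellent henselian discrete valuation ring has the same reduction types as its completion. So the results apply, for example,
to curves over finite extensions of $\Q_p^{\mathrm{nr}}$.
\end{remark}

\begin{thebibliography}{CFHR}

\bibitem[AW]{AW}
M. Artin, G. Winters, Degenerate fibres and stable reduction of curves, Topology 10 (1971), 373--383.

\bibitem[ACDL]{ACDL}
E. Aylward, L. Cowland Kellock, V. Dokchitser, E. Lupoian, Reduction types of genus 2 curves, arXiv:2607.07558.

\bibitem[Ba]{Ba}
M. Baker, Specialization of linear systems from curves to graphs, with an appendix by B. Conrad, Algebra Number Theory 2 (2008), 613--653.

\bibitem[CFHR]{CFHR}
F. Catanese, M. Franciosi, K. Hulek, M. Reid, Embeddings of curves and surfaces, Nagoya Math. J. 154 (1999), 185--220.

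\bibitem[CTT]{CTT}
A. Cohen, M. Temkin, D. Trushin, Morphisms of Berkovich curves and the different function, Adv. Math. 303 (2016), 800--858.

\bibitem[De]{De}
P. Deligne, Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique 0, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem[Do]{Do}
T. Dokchitser, A classification of reduction types of curves, arXiv:2512.09082.

\bibitem[El]{El}
R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien, Ann. Sci. \'Ec. Norm. Sup\'er. 6 (1973), 553--603.

\bibitem[Gr]{Gr}
M. J. Greenberg, Rational points in Henselian discrete valuation rings, Publ. Math. IH\'ES 31 (1966), 59--64.

\bibitem[HS]{HS}
D. Harbater, K. Stevenson, Patching and thickening problems, J. Algebra 212 (1999), 272--304.

\bibitem[Ha]{Ha}
R. Hartshorne, Deformation theory, Graduate Texts in Mathematics 257, Springer, 2010.

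\bibitem[Li]{Li}
J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem[LLR]{LLR}
Q. Liu, D. Lorenzini, M. Raynaud, N\'eron models, Lie algebras, and reduction of curves of genus one, Invent. Math. 157 (2004), 455--518.

\bibitem[Ma]{Ma}
J. Mart\'inez-Mar\'in, Reduction types of curves in tame extensions, arXiv:2611.28255.

\bibitem[MS]{MS}
K. Mitsui, A. Smeets, Logarithmic good reduction and the index, arXiv:1711.11547.

\bibitem[NU]{NU}
Y. Namikawa, K. Ueno, The complete classification of fibres in pencils of curves of genus two, Manuscripta Math. 9 (1973), 143--186.

\bibitem[Or]{Or}
\"O. Ore, Bemerkungen zur Theorie der Differente, Math. Z. 25 (1926), 1--8.

\bibitem[Sc]{Sc}
J. Schrettner, Local constancy of reduction type and related invariants for curves in $p$-adic families, arXiv:2508.12329.

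\bibitem[Wa]{Wa}
A. Waeterschoot, The different for base change of arithmetic curves, arXiv:2504.16543.

\bibitem[Wi]{Wi}
G. Winters, On the existence of certain families of curves, Amer. J. Math. 96 (1974), 215--228.

\end{thebibliography}

\end{document}
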